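\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,sectsty}
\usepackage[hidelinks]{hyperref}
\allsectionsfont{\sffamily}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xscr}{\mathcal{X}}
\newcommand{\Zmax}{Z_{\max}}
\newcommand{\Zmin}{Z_{\min}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MMSE}{MMSE}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Location Potential\\ for Concurrent Block Proposers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Where a block proposer operates determines what it knows when it bids. Moallemi, Pai, Robinson,
and Schlegel study two proposers who pick locations before meeting in a first-price common-value
auction. Their main theorem is that the variance neither proposer observes gives an ordinal
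potential, so that weighted two-medians of the information sources are equilibria. We give a
short, self-contained proof under the same assumptions. The value splits into a part on which a
proposer can at best break even and a multiple of the gap between the two standardized signals.
One pointwise inequality then verifies the auction equilibrium and computes its profits, at all
location profiles at once. The profit formula also gives a short proof of their bound on price
informativeness.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A blockchain whose proposers gather in one place is exposed to whatever goes wrong there. Since
proposers choose their own locations, it matters whether competition pulls them together or
pushes them apart. Moallemi, Pai, Robinson, and Schlegel~\cite{mprs} answer this question for two
proposers who receive delayed news from dispersed sources and bid for the same opportunity. A
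unilateral move is profitable exactly when it reduces the variance of the news that reaches
neither proposer in time~\cite[Theorem~3]{mprs}.

The work behind this theorem lies in solving the auction, which takes four preliminary results
in~\cite{mprs}. Theorem~2 there verifies a quantile equilibrium by differentiating the payoff from
a deviation. Proposition~1 turns its rents into a mean absolute difference by exchanging the order
of integration. Corollary~1 evaluates the Gaussian case. Proposition~2 separately verifies
equilibria at the profiles where a proposer has no exclusive information. We know of no other
proof.

We replace these four steps with one change of variables. Apart from a term that nobody observes,
the value is $C+s_AZ_A+s_BZ_B$, where both proposers know $C$ and only proposer $i$ knows the
standard normal $Z_i$. Write it as
\[
 \bigl[C+(s_A+s_B)Z_B\bigr]+s_A(Z_A-Z_B).
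\]
Proposer $B$ bids exactly as it would if the bracket were the whole value and $A$ were uninformed.
On the bracket, $A$ therefore breaks even at every bid that $B$ might make, and does no better at
any other. On the second term, the best $A$ can hope for is to win exactly when $Z_A>Z_B$. Using
the same bidding rule as $B$ achieves this.

\paragraph{Contributions.} The model and the theorems are those of~\cite{mprs}. This note
shortens the proofs.
\begin{itemize}
\item \emph{One inequality solves the auction.} It gives the best response and the rent together,
  with no differentiation, no double integral, and no separate verification of a mixed
  equilibrium. The location theorem follows in full (Theorem~\ref{thm:potential}).
\item \emph{General signals cost little more.} The same argument recovers the quantile equilibrium
  for monotone values (Proposition~\ref{prop:general}).
\item \emph{An explicit forecast bounds the observer's error.} Adding the winner's average margin
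  to the price is enough for the informativeness bound (Theorem~\ref{thm:information}).
\end{itemize}
The proof of the main theorem is contained in Sections~\ref{sec:decomposition}
and~\ref{sec:location}. It uses neither of the last two items, and no result of~\cite{mprs}.

\subsection{Related literature}

\paragraph{Geographic decentralization.} From~\cite{mprs} we take the model, the decomposition of
the Brownian signals, the selected bids, and the short final step from rents to the potential.
Our simplification concerns the auction stage. Babel, Milionis, and Xue~\cite{babel} analyze a
different location game, in which concurrent proposers compete for transactions.

\paragraph{Common-value auctions.} The bids are an instance of the quantile construction of Cheng
and Tan~\cite{chengtan}. The break-even property of an uninformed bidder is classical; see
Engelbrecht-Wiggans, Milgrom, and Weber~\cite{emw}. It appears in~\cite[Proposition~2]{mprs} for
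a proposer with no exclusive information. Our observation is that, after the split above, it
settles the problem of an informed proposer as well.

The argument can also be read as revenue equivalence~\cite{vickrey,myerson}. The bracket is $B$'s
bid in an equilibrium of the second-price auction, a weighted form of Klemperer's wallet
game~\cite{klemperer}. Winning exactly when the margin is positive is the usual optimality
argument for that format~\cite{milgromweber}. Szentes~\cite{szentes} develops a general method for
carrying equilibria between auction formats. We claim none of these principles as new.

\paragraph{Potential games and facility location.} Ordinal potentials are used in the sense of
Monderer and Shapley~\cite{monderershapley}. An earlier relative of the location theorem is due to
Lederer and Hurter~\cite{lederer}. Their two firms choose sites and then delivered prices, and each
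gains by lowering the total cost of serving the market.

\section{Model}
\label{sec:model}

\subsection{Sources, locations, and information}

Proposers $A$ and $B$ simultaneously pick points $x_A,x_B$ of a nonempty compact metric space
$\Xscr$. They then compete for a right worth
\[
 V_T=V_0+\sum_{k=1}^K\sigma_kB^k_T,\qquad w_k:=\sigma_k^2>0.
\]
Here $V_0$ is a known constant, and $B^1,\dots,B^K$ are independent standard Brownian motions, one
for each source. A proposer at $x$ sees the path of $B^k$ up to time $T-d_k(x)$, for a continuous
delay $d_k:\Xscr\to[0,T]$. The parameters and the chosen locations are known to both. Put
\[
 D(x):=\sum_kw_kd_k(x),\qquad
 \Omega_0(x_A,x_B):=\sum_kw_k\min\{d_k(x_A),d_k(x_B)\}.
\]
These are the variance missed at $x$ and the variance missed by both proposers. Minimizing
$\Omega_0$ over $\Xscr^2$ is the \emph{weighted two-median problem}.

\subsection{The auction and the location game}

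There is no reserve: a proposer may bid any real number, or abstain. The highest bidder receives
$V_T$ less its bid, a fair coin settles ties, and a proposer who does not win receives zero. Both
maximize expected profit and may randomize privately. We call a Bayesian Nash equilibrium of this
stage an \emph{auction equilibrium}.

The auction can have several equilibria, and the location game of~\cite{mprs} is defined by
selecting one at each profile. We use the same selection, written out in~\eqref{eq:bid} below.
Its ex ante profits $\Pi_i(x_A,x_B)$ are the payoffs of the location game, whose Nash equilibria
are the \emph{location equilibria}. A function on $\Xscr^2$ is an \emph{ordinal potential} if,
under every unilateral move, its change has the same sign as the change in the mover's payoff.

\section{Two proposers}
\label{sec:two}

\subsection{Signals and bids}
\label{sec:decomposition}

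Fix the locations, and cut the time interval of source $k$ at $T-d_k(x_A)$ and $T-d_k(x_B)$. Sort
the resulting increments of $\sigma_kB^k$ by who sees them: both proposers, only $A$, only $B$, or
neither. Summing each class over the sources, and adding $V_0$ to the first, gives
\[
 V_T=C+X_A+X_B+\varepsilon.
\]
Increments over disjoint intervals, or from different sources, are independent. Hence $X_A$,
$X_B$, and $\varepsilon$ are centered normal variables, and $X_B$, $\varepsilon$, and the entire
history seen by $A$ are mutually independent. The same holds with the proposers exchanged. Write
$\Omega_i:=\Var(X_i)$, and note that $\Var(\varepsilon)=\Omega_0$. What $B$ misses is
$X_A+\varepsilon$, and what $A$ misses is $X_B+\varepsilon$, so
\begin{equation}
 \Omega_A+\Omega_0=D(x_B),\qquad \Omega_B+\Omega_0=D(x_A).
 \label{eq:missed}
\end{equation}

Let $s_i:=\sqrt{\Omega_i}$ and $S:=s_A+s_B$. Write $X_i=s_iZ_i$ with $Z_i$ standard normal; if
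$s_i=0$, proposer $i$ draws $Z_i$ privately and independently of everything else. For a standard
normal $Z$, define
\[
 m(z):=\E[Z\mid Z<z].
\]
This function is continuous. It is strictly increasing, because raising $z$ adds mass above the
current mean. Since $m(z)<z$, and $m(z)\to0$ as $z\to\infty$, it maps $\R$ onto $(-\infty,0)$. The
selected bids are
\begin{equation}
 b_i:=C+S\,m(Z_i).
 \label{eq:bid}
\end{equation}
In terms of the normal density and distribution function, $m=-\phi/\Phi$. So \eqref{eq:bid} is
exactly the strategy profile of~\cite[Corollary~1 and Proposition~2]{mprs}, including when one or
both of $s_A,s_B$ vanish.

\subsection{The location game}
\label{sec:location}

The following statement is~\cite[Theorem~3]{mprs}, together with the facts about the auction on
which it rests.

\begin{theorem}[Location potential]
\label{thm:potential}
At every location profile, the bids \eqref{eq:bid} form an auction equilibrium, with profits
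$\Pi_i=\sqrt{\Omega_i/\pi}$. The location game has ordinal potential $-\Omega_0$. A profile is a
pure location equilibrium if and only if each location minimizes $\Omega_0$ over $\Xscr$ given the
other. The weighted two-median problem has a solution, and each of its solutions is a pure
location equilibrium.
\end{theorem}

\begin{proof}
Let $B$ bid $b_B$, and split the value as
\begin{equation}
 V_T=Y+s_A(Z_A-Z_B)+\varepsilon,\qquad Y:=C+SZ_B.
 \label{eq:split}
\end{equation}
Write $\E_A$ for expectation given everything $A$ knows, including its private draws. Consider any
bid $b$ by $A$, and let $\chi$ be the indicator that it wins. Then
\begin{equation}
 \E_A[(Y-b)\chi]\leq0,\qquad\text{with equality at }b=b_A.
 \label{eq:break-even}
\end{equation}
Indeed, suppose $S>0$. A bid $b<C$, such as $b_A$, equals $C+Sm(z)$ for some $z$. Up to a null
event it wins exactly when $Z_B<z$, and $\E_A[Y\mid Z_B<z]=b$. A bid $b\geq C$ always wins, and
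$\E_A[Y]=C\leq b$. If instead $S=0$, then $Y=b_A=b_B=C$, and winning requires $b\geq Y$.

The centered term $\varepsilon$ is independent of $A$'s information and $\chi$ jointly. Thus
\eqref{eq:split} and \eqref{eq:break-even} give
\begin{equation}
 \E_A[(V_T-b)\chi]\;\leq\;s_A\,\E_A[(Z_A-Z_B)\chi]\;\leq\;s_A\,\E_A[(Z_A-Z_B)_+].
 \label{eq:key}
\end{equation}
At $b=b_A$ both steps are equalities, since either $s_A=0$ or the higher $Z_i$ wins. The bound is
nonnegative, so abstaining is no better. Hence $b_A$ is a best response, and by symmetry so is
$b_B$. As $Z_A-Z_B\sim N(0,2)$, its positive part has mean $1/\sqrt\pi$, and
$\Pi_i=s_i/\sqrt\pi$.

By \eqref{eq:missed}, the profits are
\[
 \Pi_A=\sqrt{\frac{D(x_B)-\Omega_0}{\pi}},\qquad
 \Pi_B=\sqrt{\frac{D(x_A)-\Omega_0}{\pi}}.
\]
Given the rival's location, each is a strictly decreasing function of $\Omega_0$. This proves the
potential property and the description of the pure equilibria. Finally, $\Omega_0$ is continuous
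on the compact set $\Xscr^2$. It therefore attains its minimum, and a minimizer is optimal in each
coordinate.
\end{proof}

The right side of \eqref{eq:key} is $A$'s interim rent. It tends to zero as $Z_A\to-\infty$, which
is the boundary condition behind the selection in~\cite{mprs}.

\subsection{General signals}
\label{sec:general}

Although Theorem~\ref{thm:potential} does not need it, the argument also
gives~\cite[Theorem~2]{mprs}. Condition on the common information, and represent the two private
signals by their quantiles $Q_A,Q_B$, which are independent and uniform on $(0,1)$. Let
$g(Q_A,Q_B)$ be the expected value of the right given both. Assume that $g$ is nondecreasing in
each argument, and that $h(q):=g(q,q)$ is strictly increasing and integrable. Monotonicity gives
$|g(q,r)|\leq|h(q)|+|h(r)|$, so the expectations below exist.

\begin{proposition}[Quantile equilibrium]
\label{prop:general}
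The function $\beta(q):=q^{-1}\int_0^qh(s)\,ds$ is continuous and strictly increasing. The bids
$\beta(Q_i)$ form an auction equilibrium in which the proposers are equally likely to win. Type
$q$ of proposer $A$ earns
\[
 \E\bigl[(g(q,Q_B)-h(Q_B))_+\bigr]=\int_0^q[g(q,s)-h(s)]\,ds,
\]
which decreases to zero as $q\downarrow0$. The same holds for $B$ with the arguments of $g$
exchanged.
\end{proposition}

\begin{proof}
Put $Y:=h(Q_B)$, so that $\beta(r)=\E[Y\mid Q_B<r]$. Like $m$, the function $\beta$ is continuous
and strictly increasing, and its supremum is $\E[Y]$. A bid in its range breaks even on $Y$, a
lower bid loses, and a higher bid wins and pays at least $\E[Y]$. So any bid of type $q$, with
winning indicator $\chi$, earns at most
\[
 \E[(g(q,Q_B)-Y)\chi]\leq\E[(g(q,Q_B)-Y)_+].
\]
The difference $g(q,Q_B)-Y$ is nonnegative when $Q_B<q$ and nonpositive otherwise. The bid
$\beta(q)$ therefore attains this nonnegative bound. The limit follows by dominated convergence,
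and the argument for $B$ is symmetric. The higher quantile wins, so each proposer wins half the
time.
\end{proof}

\section{Price informativeness}
\label{sec:informativeness}

Return to the Brownian model. Fix $0<H\leq T$ with $d_k(x)\leq H$ for all $k$ and $x$. An outsider
sees the delayed value $c_{\rm pub}:=V_0+\sum_k\sigma_kB^k_{T-H}$, the winning bid $P$, and the
winner $J\in\{A,B\}$. Define
\[
 \MMSE_2:=\E[\Var(V_T\mid c_{\rm pub},P,J)],\quad
 W:=\sum_kw_k,\quad D_*:=\min_xD(x),\quad \alpha:=1-\frac2\pi.
\]
In~\cite[Theorem~6]{mprs}, this error is computed exactly in terms of truncated normal variances
and an auxiliary estimation problem, and is then bounded. The bound alone needs only one good
forecast.

\begin{lemma}[Price plus average margin]
\label{lem:forecast}
At every location profile,
$\E[(V_T-P-2\Pi_J)^2]=\Omega_0+\alpha(\Omega_A+\Omega_B)$.
\end{lemma}

\begin{proof}
Let $\Zmax$ and $\Zmin$ be the larger and smaller of $Z_A,Z_B$. Then $P=C+Sm(\Zmax)$ and
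$\E[\Zmin\mid\Zmax]=m(\Zmax)$. The variables $U_i:=Z_i-m(\Zmax)$ are thus square integrable, and
\begin{equation}
 V_T-P=s_AU_A+s_BU_B+\varepsilon.
 \label{eq:margin}
\end{equation}
The product $U_AU_B=(\Zmax-m(\Zmax))(\Zmin-m(\Zmax))$ has mean zero given $\Zmax$. Hence
$\E[U_A^2]+\E[U_B^2]=\E[(Z_A-Z_B)^2]=2$, and symmetry gives $\E[U_i^2]=1$. It follows that
\[
 \E[(V_T-P)^2]=\Omega_A+\Omega_B+\Omega_0.
\]
Each proposer wins half the time, so $\E[V_T-P\mid J]=2\Pi_J$. Subtracting this conditional mean
lowers the second moment by $\E[(2\Pi_J)^2]=2(\Omega_A+\Omega_B)/\pi$.
\end{proof}

\begin{theorem}[Equilibrium information]
\label{thm:information}
Every pure location equilibrium satisfies
\[
 \MMSE_2\leq\alpha HW+(1-\alpha)D_*,
\]
with strict inequality if $HW>D_*$.
\end{theorem}

\begin{proof}
As in~\cite{mprs}, a proposer could move to a minimizer of $D$, so Theorem~\ref{thm:potential}
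gives $\Omega_0\leq D_*$. The centered variable $C-c_{\rm pub}$ has variance
$\Gamma=HW-\Omega_0-\Omega_A-\Omega_B$. The outsider can use the forecast $P+2\Pi_J$, so
Lemma~\ref{lem:forecast} gives
\[
 \MMSE_2\leq\alpha HW+(1-\alpha)\Omega_0-\alpha\Gamma\leq\alpha HW+(1-\alpha)D_*.
\]
If $\Gamma>0$, the second inequality is strict. Suppose that $\Gamma=0$ and $HW>D_*$. Then
$C=c_{\rm pub}$ and $S>0$, so the outsider's information is exactly $(C,\Zmax,J)$. The winner $J$
is independent of $(\Zmax,\Zmin)$, and \eqref{eq:margin} yields
\[
 \E[V_T-P\mid C,\Zmax,J]=s_J\,(\Zmax-m(\Zmax))\geq s_J\Zmax.
\]
This is unbounded, while $2\Pi_J$ is bounded. The forecast therefore differs from the conditional
mean with positive probability, and the first inequality is strict.
\end{proof}

This is the inequality of~\cite[Theorem~7]{mprs}. Its right side is the smallest error attainable
with a single proposer~\cite[Proposition~8]{mprs}, an interpretation that the proof does not use.

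\end{document}
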